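\documentclass[aps,pra,onecolumn,notitlepage,nofootinbib,amsmath,amssymb,eqsecnum]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Long-time error bounds for moving basis representations of open quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuously observed nonlinear oscillators can be simulated in a Fock basis that follows the state through phase space. We prove bounds on the number of levels such a basis needs. They hold for polynomial Hamiltonians and collapse operators, for photon numbers confined to order $1/h$, and without any stability assumption on the classical motion. If every mode has linear loss at rate $\kappa$, a displaced basis with cutoff $K=O(\kappa^{-1}\ln[T/(\kappa\delta)])$ reproduces the quantum trajectories at time $T\ge1$ with error $\delta$, however large the photon number. In a displaced and squeezed basis the error at fixed $K$ and $\kappa$ is $O(Th^{(K+1)/6})$. Lower bounds show that neither the factor $\kappa^{-1}\ln(1/\delta)$ nor the slope $1/6$ can be improved. The bases are driven by the measurement record alone, which keeps the residual dynamics linear and makes them damped.
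\end{abstract}

\maketitle

\section{Introduction}

The cost of simulating a quantum system depends on the basis in which its state is written. A bright oscillator needs a large Fock cutoff. If the environment observes it, however, its conditional state may differ from a coherent state by only a few quanta \cite{Percival}.

Schack, Brun and Percival turned this localization into a simulation method based on displaced Fock states \cite{Schack}. Tezak, Amini and Mabuchi \cite{TAM} extended it to general groups of transformations and derived exact coupled equations for the coordinates and the residual state. They also bounded the population above a cutoff in terms of the cumulant generating function (CGF) of the excitation number. That bound concerns one given state. The finiteness of the CGF along the dynamics is assumed, its size is not estimated, and the evidence that truncation errors do not build up is numerical.

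We may therefore ask whether a small moving basis is guaranteed to stay accurate over long times, even when the classical motion is unstable or chaotic. We show that it is. Let $1/h$ be the scale of the photon number, $\kappa\le1$ the dissipation rate, $K$ the largest excitation number retained, and $\delta$ the root mean square error of the trajectory at time $T$. For a displaced basis we prove
\begin{equation}\label{eq:intro1}
\delta\le C\kappa^{-2}(1+T)\,e^{-\kappa K/C},
\end{equation}
and for a displaced and squeezed basis
\begin{equation}\label{eq:intro2}
\delta\le C\,\frac{1+T}{\sqrt{t_*}}\left[\frac{C(K+1)\,h\,t_*}{\kappa^3}\right]^{(K+1)/6},
\qquad t_*:=\min\{1+T,\;1/\kappa\}.
\end{equation}
The constants do not depend on $h,\kappa,K$ or $T$. Both bounds control the trace norm error of the Lindblad evolution as well. For general models there is a further term that measures escape to photon numbers beyond order $1/h$. We prove that it can be dropped for Kerr networks and parametric oscillators.

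The main idea is to let the measurement record alone determine the coordinates, as in a classical state observer \cite{Thau}. The residual state then obeys a linear equation, so errors add up without being amplified. The observer also acts on this state like a feedback loop \cite{WM} and damps it faster than any instability can stretch it. The exponential moments of the excitation number can then be controlled by an operator inequality.

There are several rigorous results on static Fock bases, both a priori \cite{Tong,Robin,Upreti} and a posteriori \cite{Etienney}. A cutoff logarithmic in the accuracy is known for states with bounded exponential moments \cite{Upreti}, but a static cutoff must always grow with the photon number. Gaussian trajectory methods \cite{Verstraelen,LiTosca} avoid this cost. We know of no bounds of the above kind for them.

The closest earlier results come from semi-classical analysis. For closed systems, expansions in excited Gaussian wave packets are accurate to all orders, in general up to times of order $\ln(1/h)$ \cite{Combescure,Hagedorn}. For open systems, Hern\'andez, Ranard and Riedel \cite{HRR} approximate the Lindblad evolution by Gaussian mixtures with trace norm error $O(Th^{1/2}\kappa^{-3/2})$; see also \cite{Li}. Galkowski and Zworski \cite{GZ} obtain an expansion to all orders in the Hilbert--Schmidt norm. It proceeds in powers of $Th^{1/2}\kappa^{-3/2}$, and with friction its prefactor grows exponentially in $T$. At fixed $\kappa$ these estimates require $T\ll h^{-1/2}$.

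Equation~\eqref{eq:intro2} gives the rate of \cite{HRR} at $K=2$. At fixed $\kappa$, every three further levels gain a factor $h^{1/2}$ \emph{without} a further factor of $T$. A constant number of levels thus reaches any power of $h$ in both accuracy and time, and it does so for the conditional states too. Equation~\eqref{eq:intro1} saves levels down to $\kappa\sim h$, up to logarithms. This is far below the threshold $\kappa\sim h^{1/3}$ for classical behavior \cite{HRR,HRR2}. The classes of models are not nested: Refs.~\cite{HRR,GZ,Li} treat smooth Hamiltonians of at most quadratic growth, and we treat polynomials of any degree.

We begin with three applications. We then define the models and the error, derive the dynamics in a moving basis, and state the theorems for the two manifolds together with the lower bounds. The longer proofs are in the appendices.

\section{Applications}

\subsection{Toy model: a linear amplifier}\label{sec:toy}

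Let $H=\frac{i\chi}{2}(a^{\dagger2}-a^2)$ and $L=\sqrt\kappa\,a$ with $\chi>\kappa/2$, so that one quadrature grows exponentially. Given the heterodyne record $M_t$, displace the basis by the solution of
\begin{equation}
d\alpha=(\chi\alpha^*-\kappa\alpha/2)\,dt+n\sqrt\kappa\,(dM-\sqrt\kappa\,\alpha\,dt).
\end{equation}
By Section~\ref{sec:dyn}, the averaged residual state obeys a master equation with Hamiltonian $H$ and collapse operators $\sqrt\kappa(n+1)a$ and $\sqrt\kappa\,na^\dagger$. The same two operators appear in the empty cavity example of \cite{TAM}, where $n$ is the occupation of a fiducial Gibbs state.

We use $n$ as a gain. The net damping rate is $\kappa(2n+1)$, so $n=2\chi/\kappa$ removes the instability at the price of about $\chi/\kappa$ thermal quanta. Theorem~\ref{th:disp} shows that this mechanism survives nonlinearity, and Theorem~\ref{th:lower}(a) shows that the price cannot be avoided.

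\subsection{Kerr cavity networks}

Consider $m$ cavities with $L_j=\sqrt\kappa\,a_j$, bounded drives $\epsilon_j(t)$, and
\begin{equation}
H=\sum_{j,l}\omega_{jl}a_j^\dagger a_l+h\sum_j\chi_ja_j^{\dagger2}a_j^2+h^{-1/2}\sum_j\left[\epsilon_j(t)a_j^\dagger+\epsilon_j^*(t)a_j\right].
\end{equation}
Such networks can be multistable or chaotic. When the cavities hold of order $1/h$ photons each, a static Fock basis has dimension of order $h^{-m}$. At fixed $\kappa$, Lemma~\ref{lem:conf} and Theorem~\ref{th:disp} show that a displaced basis of dimension $\binom{K+m}{m}=O(\ln^m[(1+T)/\delta])$ suffices, uniformly as $h\to0$.

\subsection{The degenerate parametric oscillator}

Add two-photon loss $\sqrt h\,a^2$ to the toy model and start from the vacuum. This is an unstable point of the classical flow. After a time of order $\ln(1/h)$ the averaged state has split between two distant equilibria.

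By Lemma~\ref{lem:conf} and Theorem~\ref{th:gauss}, at fixed $\kappa$ six displaced and squeezed levels give $\delta=O((1+T)h)$, and twelve give $\delta=O((1+T)h^2)$. With displacements alone, the cutoff of Theorem~\ref{th:disp} is smaller than the static one as soon as $\kappa/h\gg\ln[(1+T)/(\kappa\delta)]$. This agrees qualitatively with the simulations in \cite{TAM}, where the bases found by excitation minimization performed well at $\kappa/h=12$ and poorly at $\kappa/h=1$.

\section{Quantum state compression}

\subsection{The models}

We consider $m$ modes $a=(a_1,\dots,a_m)$ with $N=\sum_ja_j^\dagger a_j$ and $\hbar=1$. For $0<h\le1$ let
\begin{equation}
H=h^{-1}:\!\mathsf H(\sqrt h\,a)\!:\,,\qquad L_k=h^{-1/2}:\!\ell_k(\sqrt h\,a)\!:\,,\quad k=1,\dots,f.
\end{equation}
Here $\mathsf H$ (real) and $\ell_k$ are polynomials of degree at most $d$ in $z\in\CC^m$ and $z^*$, and the colons denote normal ordering. The coefficients are uniformly bounded. They may depend on $h$, on $\kappa$, and piecewise continuously on time. For $0<\kappa\le1$ we use one of two conditions.
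\begin{itemize}
\item[(L)] \emph{Linear loss:} $\ell_j(z)=\sqrt\kappa\,z_j$ for $j=1,\dots,m$. The other channels are arbitrary.
\item[(D)] \emph{Nondegenerate diffusion:} $\sum_k|\partial_w\ell_k(z)|^2\ge\kappa|w|^2$ for all $z,w\in\CC^m$, where $\partial_w$ is the real directional derivative along $w$.
\end{itemize}
Condition (L) implies (D), which is the nondegeneracy condition of \cite{HRR,GZ}.

The heterodyne trajectories obey the linear stochastic Schr\"odinger equation
\begin{equation}\label{eq:sse}
d\psi_t=G\psi_t\,dt+\sum_kL_k\psi_t\,dM_k^*,\qquad G=-iH-\tfrac12\sum_kL_k^\dagger L_k .
\end{equation}
All differentials are of It\^o type. Under the reference measure, with expectation $\EE$, the $M_k$ are complex Wiener processes: $dM_k\,dM_l^*=\delta_{kl}dt$ and $dM_k\,dM_l=0$. The physical likelihood of a record is $\|\psi_t\|^2$, and $\rho_t=\EE\ket{\psi_t}\bra{\psi_t}$ solves the Lindblad equation \cite{WM,Mora}.

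We assume that the model does not explode. By this we mean that \eqref{eq:sse} has an adapted solution, componentwise in the Fock basis, with $\EE\|\psi_\sigma\|^2=1$ at every bounded stopping time $\sigma$. The initial state is coherent with amplitude $z_0/\sqrt h$. We fix any $R\ge|z_0|$ and put
\begin{equation}
p_R:=\sup_{t\le T}\Tr\left[\rho_t\,\one(hN>R^2)\right],\qquad \Delta:=\sqrt{(1+T/h)\,p_R}.
\end{equation}
Thus $p_R$ is the population that a static cutoff at $R^2/h$ photons would miss. Constants $C$ depend only on $m,f,d,R$ and the bound on the coefficients.

\begin{lemma}\label{lem:conf}
Fix an integer $q\ge1$ and $\beta>0$. Suppose that every $\ell_k$ is a homogeneous polynomial in $z$ alone, and that $\sqrt\beta\,z_1^q,\dots,\sqrt\beta\,z_m^q$ are among them. Suppose that $\mathsf H$ is the sum of a part invariant under $z\to e^{i\theta}z$ and a part of degree less than $2q$. Then the model does not explode, and $p_R\le e^{-1/h}$ for some $R$ independent of $h$ and $T$.
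\end{lemma}
\noindent\emph{Proof:} See Appendix~\ref{app:conf}.

Kerr networks have $q=1$. The parametric oscillator has $q=2$, and its $R$ is independent of $\kappa$. Under the lemma $\Delta\le C\sqrt{1+T}\,e^{-1/(3h)}$, which can be absorbed into the first term of each of our upper bounds.

\subsection{The error functional}

For an approximation $\psi_T^K$ built from the same record, with $\EE\|\psi^K_T\|^2\le1$, define
\begin{equation}
\delta:=\left(\EE\|\psi_T-\psi^K_T\|^2\right)^{1/2}.
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:trace}
\EE\,\big\|\,\ket{\psi_T}\bra{\psi_T}-\ket{\psi^K_T}\bra{\psi^K_T}\,\big\|_1\le2\delta .
\end{equation}
Hence $2\delta$ bounds both the trace norm error of $\rho_T$ and the $L^1$ error in the distribution of the whole record. Averaging over some of the records preserves \eqref{eq:trace}, so unobserved channels are covered. By convexity, so are initial mixtures of coherent states.

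\subsection{Convexity of the CGF functional}

Our proofs control the exponential moments that define the functional of \cite{TAM},
\begin{equation}
\mathcal J(\alpha)=\ln\Tr\left[\rho\,D(\alpha)e^{\lambda N}D(\alpha)^\dagger\right],\qquad\lambda>0,
\end{equation}
where $D(\alpha)$ is the displacement operator. The convexity theorem of that paper gives a positive semi-definite Hessian for $e^{\mathcal J}$ only on states below a level $n_*(\lambda)$. This restriction can be removed.

\begin{proposition}
Let all exponential moments of $N$ be finite in $\rho$. For every $\lambda>0$, the function $\mathcal J(\alpha)-|\alpha|^2\sinh\lambda$ is convex on $\CC^m$. In particular, $\mathcal J$ has a unique minimum.
\end{proposition}
\begin{proof}
After a displacement and a unitary mixing of the modes, any line in $\CC^m$ becomes $\alpha=(t,0,\dots,0)$ with $t$ real. The Baker--Campbell--Hausdorff formula gives
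\begin{equation*}
e^{\lambda N/2}D(t)^\dagger e^{-\lambda N/2}
=e^{(t^2/2)\sinh\lambda}\,D\!\left(-t\cosh\tfrac\lambda2\right)e^{-t\sinh(\lambda/2)(a_1+a_1^\dagger)} .
\end{equation*}
Therefore
\begin{equation*}
\mathcal J(t)-t^2\sinh\lambda=\ln\Tr\left[e^{\lambda N/2}\rho\,e^{\lambda N/2}\,e^{-2t\sinh(\lambda/2)(a_1+a_1^\dagger)}\right].
\end{equation*}
This is the logarithm of the Laplace transform of a positive measure, so it is convex.
\end{proof}

The schemes below do not have to locate this minimum. It is enough to find coordinates at which the exponential moment is bounded on average.

\section{Dynamics in a moving basis}\label{sec:dyn}

\subsection{Exact dynamics}

Let $U_t$ be a Gaussian unitary with $U_0=D(z_0/\sqrt h)$, and write
\begin{equation}
U_t^\dagger aU_t=z_t/\sqrt h+y,\qquad y=\mu_ta+\nu_ta^\dagger .
\end{equation}
We follow the basis until the first time $\tau$ at which $|z_t|$ reaches $R':=2(\sqrt{R^2+2d+1}+1)$. With $\bar L_k:=h^{-1/2}\ell_k(z_t)$, Taylor expansion about $z_t$ gives the finite sums
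\begin{align}
\tilde L_k&:=U^\dagger L_kU-\bar L_k=\sum_{j\ge1}h^{(j-1)/2}L_k^{(j)},\\
\tilde H&:=U^\dagger HU+\frac i2\sum_k\left(\bar L_k^*\tilde L_k-\bar L_k\tilde L_k^\dagger\right)=\sum_{j\ge0}h^{j/2-1}H^{(j)}.
\end{align}
The operators $L_k^{(j)}$ and $H^{(j)}$ are homogeneous of degree $j$ in $y,y^\dagger$. Their coefficients are at most $C$ for $t\le\tau$.

To remove the classical part of the signal, set
\begin{equation}
dY_k=dM_k-\bar L_k\,dt,\qquad d\gamma=\gamma\sum_k\left(\bar L_k\,dM_k^*-\tfrac12|\bar L_k|^2dt\right),\quad\gamma_0=1 .
\end{equation}
By Girsanov's theorem, the $Y_k$ are Wiener processes up to $T\wedge\tau$ under the measure with density $|\gamma_{T\wedge\tau}|^2$. We write $\tilde\EE$ for its expectation. The basis moves according to
\begin{equation}\label{eq:frame}
dU=U\Big[-iF\,dt-\tfrac12\sum_k\{J_k,J_k^\dagger\}\,dt+\sum_k\left(J_k^\dagger dY_k-J_k\,dY_k^*\right)\Big].
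\end{equation}
Here $F$ is Hermitian and at most quadratic in $a,a^\dagger$, and the $J_k$ are linear. Their coefficients depend on $(t,z,\mu,\nu)$ but not on the quantum state. In coordinates,
\begin{equation}\label{eq:coord}
d\big(z/\sqrt h+y\big)=i[F,y]\,dt+\sum_k\left([y,J_k^\dagger]\,dY_k-[y,J_k]\,dY_k^*\right).
\end{equation}

Define the residual state by $\psi_t=\gamma_tU_t\phi_t$. By It\^o's product rule\footnote{The rule applies to each Fock component of $\phi_t$. Indeed $\psi_t$ is a semimartingale in the norm $\|(N+1)^{-d}\cdot\|$, and the image of a Fock state under $U_t$ is one in every norm $\|(N+1)^{l}\cdot\|$.} its drift operator is
$iF-i\tilde H-\sum_k(\frac12\tilde L_k^\dagger\tilde L_k+\frac12\{J_k,J_k^\dagger\}+J_k^\dagger\tilde L_k)$. Regrouping the terms, we obtain
\begin{align}
d\phi&=G'\phi\,dt+\sum_k\left(A_k\phi\,dY_k^*+B_k\phi\,dY_k\right),\label{eq:res}\\
A_k&=\tilde L_k+J_k,\qquad B_k=-J_k^\dagger,\qquad G'=-iH'-\tfrac12\sum_AA^\dagger A,\\
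H'&=\tilde H-F+\frac i2\sum_k\left(\tilde L_k^\dagger J_k-J_k^\dagger\tilde L_k\right).
\end{align}
Sums over $A$ run over all the $A_k$ and $B_k$.

\subsection{Truncated dynamics}

Let $P=\one(N\le K)$ and $Q=1-P$. The truncated state and the resulting approximation are
\begin{equation}\label{eq:gal}
du=PG'u\,dt+\sum_k\left(PA_ku\,dY_k^*+PB_ku\,dY_k\right),\quad u_0=\ket0,\qquad
\psi_T^K:=\one_{T<\tau}\,\gamma_TU_Tu_T .
\end{equation}
The drift of $\|u\|^2$ is $-\sum_A\|QAu\|^2$, so $\tilde\EE\|u_{t\wedge\tau}\|^2\le1$. The error is governed by the defect
\begin{equation}
\xi:=QG'u+\sum_AA^\dagger QAu .
\end{equation}

\begin{lemma}\label{lem:err}
Suppose that for $t\le T\wedge\tau$ the coefficients of $F$ and $J_k$ are bounded and $h\sum_jPy_j^\dagger y_jP\le1$. If
\begin{equation}\label{eq:r}
\tilde\EE\Big[\one_{t<\tau}\Big(\|\xi_t\|^2+\sum_A\|QAu_t\|^2\Big)\Big]\le r^2\quad\text{for all }t\le T,
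\end{equation}
then $\delta\le12(1+T)\,r+C\Delta$.
\end{lemma}
\noindent\emph{Proof:} See Appendix~\ref{app:err}.

This is a trajectory version of the Duhamel estimates in \cite{Etienney,HRR}. Condition \eqref{eq:r} involves only the truncated state. We therefore need to control the nonlinear terms only on the levels $N\le K$, where they are small.

\subsection{Exponential moments}

For $x>1$ put $v=x^{N/2}u$, $\hat X=x^{N/2}Xx^{-N/2}$ and $\check X=x^{-N/2}Xx^{N/2}$. If $X$ changes $N$ by $l$, then $\hat X=x^{l/2}X$ and $\check X=x^{-l/2}X$. The drift of $\|v\|^2$ is $2\re\ip{v}{\hat G'v}+\sum_A\|P\hat Av\|^2$. Dropping $P$, we see that it is at most
\begin{equation}\label{eq:E}
\mathcal E(v):=-i\ip{v}{(\hat H'-\check H')v}+\sum_A\re\ip{(\hat A-\check A)v}{\hat Av}.
\end{equation}
An operator $A$ that changes $N$ by $l$ contributes $(x^l-1)\|Av\|^2$.

Suppose that $\mathcal E(v)\le-b\|v\|^2+b'\|u\|^2$ with $b$ real and $b'\ge0$. It\^o's formula for $e^{bt}\|v_t\|^2$, stopped at $\tau$, then gives
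\begin{equation}\label{eq:I}
I(t):=\tilde\EE\left[\one_{t<\tau}\ip{u_t}{x^Nu_t}\right]\le e^{-bt}+b'\int_0^te^{-bt'}dt' .
\end{equation}
For $b>0$ the right side is at most $\max\{1,b'/b\}$.

\section{Examples of manifolds}

\subsection{Coherent displacement}

Assume (L). For a gain $n\ge1$ choose
\begin{equation}\label{eq:choice1}
F=h^{-1}H^{(0)}+h^{-1/2}H^{(1)},\qquad J_j=n\sqrt\kappa\,a_j\ \ (j\le m),\qquad J_k=0\ \ (k>m).
\end{equation}
Then $y=a$. The coordinates follow the mean field equation, corrected by the record:
\begin{equation}
dz_j=\Big[-i\frac{\partial\mathsf H}{\partial z_j^*}+\frac12\sum_k\Big(\ell_k^*\frac{\partial\ell_k}{\partial z_j^*}-\ell_k\frac{\partial\ell_k^*}{\partial z_j^*}\Big)\Big]dt
+n\sqrt\kappa\left(\sqrt h\,dM_j-\sqrt\kappa\,z_j\,dt\right).
\end{equation}

\begin{theorem}\label{th:disp}
Assume (L). There are constants $\Lambda\ge1$ and $C$, independent of $h,\kappa,K,T$, with the following property. For $n=2\Lambda/\kappa$ and $h(K+1)\le1$, the scheme \eqref{eq:choice1} satisfies
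\begin{equation}
\delta\le C\kappa^{-2}(1+T)\exp\left(-\frac{\kappa K}{10\Lambda}\right)+C\Delta .
\end{equation}
Moreover, with $x=1+1/n$ we have $I(t)\le e^{2m+2}$ at all times.
\end{theorem}
\noindent\emph{Proof:} See Appendix~\ref{app:disp}.

The restriction $h(K+1)\le1$ only excludes cutoffs comparable to the static one.

\subsection{Squeezing and displacement}

Write any linear operator as $X=X^-+X^+$, where $X^-$ is a combination of the $a_j$ and $X^+$ of the $a_j^\dagger$. Choose
\begin{equation}\label{eq:choice2}
\begin{gathered}
J_k=-L_k^{(1)+},\qquad F=h^{-1}H^{(0)}+h^{-1/2}H^{(1)}+F_2,\\
F_2=H^{(2)}+\frac i2\sum_k\left(L_k^{(1)\dagger}J_k-J_k^\dagger L_k^{(1)}\right).
\end{gathered}
\end{equation}
With this choice $H'$ starts at cubic order, and the linear parts of all $A_k$ and $B_k$ annihilate the vacuum. So $U_t\ket0$ is the conditional state of the locally linearized model. The coordinates play the role of an extended Kalman filter; see \cite{Emzir} for a quantum filter of this kind.

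\begin{theorem}\label{th:gauss}
Assume (D), and put $t_*=\min\{1+T,1/\kappa\}$ and $\zeta=(K+1)\,h\,t_*/\kappa^3$. There are constants $C_0$ and $C$, independent of $h,\kappa,K,T$, such that for $C_0\zeta\le1$ the scheme \eqref{eq:choice2} satisfies
\begin{equation}
\delta\le C\,\frac{1+T}{\sqrt{t_*}}\,(C_0\zeta)^{(K+1)/6}+C\Delta .
\end{equation}
\end{theorem}
\noindent\emph{Proof:} See Appendix~\ref{app:gauss}.

For $h\ll\kappa^4$ we can choose $K$ with $C_0\zeta$ close to $1/e$. The first term is then at most $C(1+T)e^{-\kappa^4/(Ch)}$, which is exponentially small for exponentially long times.

\subsection{Optimality}

The following bounds hold for every rule of choosing the coordinates, including rules that know the exact state.

\begin{theorem}\label{th:lower}
Consider one mode, initially in the vacuum.

(a) Let $H=\frac i2(a^{\dagger2}-a^2)$, $L=\sqrt\kappa\,a$, $\kappa\le1/6$ and $T\ge\frac12\ln(2/\kappa)$. Let $\rho'$ be any mixture, of trace at most one, of states $D(\alpha)u$ with $u=Pu$. Then
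\begin{equation}
\|\rho_T-\rho'\|_1\ge\tfrac12e^{-18\kappa(K+1)} .
\end{equation}

(b) Let $H=\sqrt h\,(a^3+a^{\dagger3})$, $L_1=a$ and $L_2=\sqrt h\,a^2$, and fix $T>0$ and $K$. Let $\psi_T^K=Uu$, where the Gaussian unitary $U$ and the vector $u=Pu$ depend arbitrarily on $h$ and on the record. Then
\begin{equation}
\liminf_{h\to0}\;h^{-(K+3)/6}\,\delta>0 .
\end{equation}
\end{theorem}
\noindent\emph{Proof:} See Appendix~\ref{app:lower}.

By (a) and \eqref{eq:trace}, a displaced basis needs $K+1\ge(18\kappa)^{-1}\ln[1/(4\delta)]$ in this example, whatever the unraveling. By (b), no choice of Gaussian coordinates can in general save more than two levels over Theorem~\ref{th:gauss} at a given order in $h$.

\section{Summary of the method}

\begin{enumerate}
\item Identify $h$ and $\kappa$. Find $R$ from Lemma~\ref{lem:conf} or from another bound on the photon number.
\item Choose \eqref{eq:choice1} or \eqref{eq:choice2}, and take $K$ from the corresponding theorem. The first choice tolerates much weaker dissipation, and the second converges faster.
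\item Integrate \eqref{eq:coord} and \eqref{eq:gal}. To sample trajectories, use $dY_k=\langle\tilde L_k\rangle_u\,dt+dW_k$, with the normalized expectation in $u$ and independent complex Wiener increments $dW_k$. Discard runs that reach $|z|=R'$.
\item Average over the normalized states $U_Tu_T/\|u_T\|$.
\end{enumerate}
The sampling rule follows from Girsanov's theorem, since $A_k+B_k^\dagger=\tilde L_k$. It reproduces $\ket{\psi_T^K}\bra{\psi_T^K}$ exactly if each run carries the weight $\one_{T<\tau}\exp(-\int_0^T\sum_A\|QAu\|^2/\|u\|^2\,dt)$. This weight lies in $[0,1]$ and has mean $\EE\|\psi_T^K\|^2\ge1-2\delta$. Omitting it adds at most $2\delta$ to \eqref{eq:trace}.

\section{Conclusion and outlook}

We have shown that a truncated moving basis represents a confined, dissipative oscillator network with an error that grows at most linearly in time. The cutoff is independent of the photon number. The lower bounds match the factor $\kappa^{-1}\ln(1/\delta)$ for displacements, and the order in $h$ up to two levels for Gaussian transformations.

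The results have several limits. The constants are not optimized, and time discretization is not analyzed. The dimension $\binom{K+m}{m}$ still grows quickly with the number of modes. To reach switching times exponential in $1/h$, our bounds again require $K$ of order $1/h$. The proofs also use coordinates that are independent of the residual state, so they do not cover the gradient coupled schemes of \cite{TAM}. Natural next cases are networks in which only some modes are damped, non-polynomial nonlinearities, and spin coherent states.

\appendix

\section{Proof of Lemma \ref{lem:err}}\label{app:err}

\emph{Error before $\tau$.} Since $G'+G'^\dagger+\sum_AA^\dagger A=0$, Eqs.~\eqref{eq:res} and \eqref{eq:gal} show that the drift of $\ip\phi u$ is
\begin{equation}
\Big\langle\phi,\Big(G'^\dagger+PG'+\sum_AA^\dagger PA\Big)u\Big\rangle=-\ip\phi\xi .
\end{equation}
The drift of $\|u\|^2$ is $-\ip u\xi=-\sum_A\|QAu\|^2$. Only finitely many components of $\phi$ enter, the coefficients are bounded, and $\sup_t\|u_{t\wedge\tau}\|$ is square integrable on $[0,T]$. The stochastic integrals therefore have mean zero.

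Put $\eta=\phi-u$. Using $\tilde\EE\|\phi_{t\wedge\tau}\|^2=\EE\|\psi_{t\wedge\tau}\|^2=1$, we find
\begin{equation}
\tilde\EE\|\eta_{t\wedge\tau}\|^2=\tilde\EE\int_0^{t\wedge\tau}\Big(2\re\ip\eta\xi+\sum_A\|QAu\|^2\Big)dt' .
\end{equation}
Let $\varepsilon^2$ be the supremum of the left side over $t\le T$. Then $\varepsilon^2\le2Tr\varepsilon+Tr^2$, and hence $\varepsilon\le(2T+\sqrt T)r\le3(1+T)r$.

\emph{Escape of the exact state.} Let $\Pi=\one(N\le N_1)$ in the static basis. For a bounded stopping time $\sigma$, It\^o's formula gives
\begin{equation}\label{eq:flux}
\EE\|\Pi\psi_\sigma\|^2=\|\Pi\psi_0\|^2+\EE\int_0^\sigma\ip{\psi}{\Phi\psi}\,dt,\qquad
\Phi=G^\dagger\Pi+\Pi G+\sum_kL_k^\dagger\Pi L_k .
\end{equation}
The Hermitian operator $\Phi$ vanishes on the levels $N\le N_1-2d$ and $N>N_1+2d$. Take $N_1=R^2/h+2d$. Then $\|\Phi\|\le C/h$ and $\Phi$ is supported on $hN>R^2$. Therefore
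\begin{equation}
\EE\|(1-\Pi)\psi_{T\wedge\tau}\|^2\le(1+CT/h)\,p_R\le C\Delta^2 .
\end{equation}

\emph{Escape of the basis.} We have $z_jUu=\sqrt h\,(a_jUu-Uy_ju)$ and $\sum_ja_j^\dagger\Pi a_j\le N_1+1$. Apply $\Pi$ and take the Euclidean norm over $j$. With the hypothesis on $y$ this gives
\begin{equation}
|z|\,\|\Pi Uu\|\le\left(\sqrt{h(N_1+1)}+1\right)\|u\|\le\tfrac12R'\|u\| .
\end{equation}
At time $\tau$ we have $|z|=R'$, so $\|u\|\le2\|(1-\Pi)Uu\|$. It follows that $\|\phi_\tau\|\le2\|(1-\Pi)U_\tau\phi_\tau\|+3\|\eta_\tau\|$.

Finally, conservation of the mean squared norm at stopping times gives
\begin{equation}
\delta^2=\tilde\EE\left[\one_{T<\tau}\|\eta_T\|^2\right]+\tilde\EE\left[\one_{\tau\le T}\|\phi_\tau\|^2\right].
\end{equation}
Combining the three estimates yields $\delta\le4\varepsilon+C\Delta$. \qed

\section{Proof of Theorem \ref{th:disp}}\label{app:disp}

For the choice \eqref{eq:choice1} we have $H'=\sum_{j\ge2}h^{j/2-1}H^{(j)}$. The loss channels have $A_j=\sqrt\kappa(n+1)a_j$ and $B_j=-\sqrt\kappa\,na_j^\dagger$. The others have $A_k=\tilde L_k$ and $B_k=0$. Take $x=1+1/n\le2$, and write $\langle X\rangle=\ip v{Xv}$.

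The loss channels contribute to \eqref{eq:E} exactly
\begin{equation}
\kappa(n+1)^2(x^{-1}-1)\langle N\rangle+\kappa n^2(x-1)\langle N+m\rangle=\kappa\langle nm-N\rangle .
\end{equation}
Now let $X$ be a monomial of degree $j$ in $a,a^\dagger$. Since $v=Pv$ and $h(K+1)\le1$,
\begin{equation}
h^{j/2-1}|\langle X\rangle|\le C\langle N+1\rangle\quad(j\ge2),\qquad
h^{(j-1)/2}\|Xv\|\le C\langle N+1\rangle^{1/2}\quad(j\ge1).
\end{equation}
Every remaining term of \eqref{eq:E} contains a factor $x^{l/2}-x^{-l/2}$ with $|l|\le d$, which is at most $C/n$ in modulus. These terms therefore add up to at most $(\Lambda/n)\langle N+1\rangle$, with a constant $\Lambda\ge1$ that does not depend on $n$. Choosing $n=2\Lambda/\kappa$, we get
\begin{equation}
\mathcal E(v)\le\frac\Lambda n\,\ip{u}{(2nm+1-N)\,x^Nu}.
\end{equation}

For all real $s$ we have $s\le nx^s$. This is clear for $s\le1$ and follows from Bernoulli's inequality for $s\ge1$. With $s=2nm+1+n-N$ it gives
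\begin{equation}
(2nm+1-N)\,x^N\le-nx^N+nx^{2nm+1+n}\le n\left(e^{2m+2}-x^N\right).
\end{equation}
So $\mathcal E(v)\le-\Lambda\|v\|^2+\Lambda e^{2m+2}\|u\|^2$, and \eqref{eq:I} gives $I(t)\le e^{2m+2}$.

The vectors $\xi$ and $QAu$ depend only on the part of $u$ with $N>K-2d$. This part has norm at most $2^dx^{-K/2}\|v\|$. The operators acting on it have norm at most $C(K+1)/\kappa$, because $\kappa n^2=4\Lambda^2/\kappa$. Since $\ln x\ge1/(2n)=\kappa/(4\Lambda)$, condition \eqref{eq:r} holds with
\begin{equation}
r=C\kappa^{-1}(K+1)\,e^{-\kappa K/(8\Lambda)}\le C\kappa^{-2}e^{-\kappa K/(10\Lambda)} .
\end{equation}
The hypothesis on $y$ in Lemma~\ref{lem:err} reads $hK\le1$, so the lemma gives the theorem. \qed

\section{Proof of Theorem \ref{th:gauss}}\label{app:gauss}

Put $V_k=\sum_{j\ge2}h^{(j-1)/2}L_k^{(j)}$. For the choice \eqref{eq:choice2},
\begin{equation}\label{eq:ops}
A_k=L_k^{(1)-}+V_k,\qquad B_k=\big(L_k^{(1)+}\big)^\dagger,\qquad
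H'=\sum_{j\ge3}h^{j/2-1}H^{(j)}+\frac i2\sum_k\left(V_k^\dagger J_k-J_k^\dagger V_k\right).
\end{equation}

\subsection{Damping}

Define the number conserving operators
\begin{equation}
\mathcal D=\sum_k\left[\big(L_k^{(1)-}\big)^\dagger L_k^{(1)-}+L_k^{(1)+}\big(L_k^{(1)+}\big)^\dagger\right],\qquad
\mathcal N=\sum_j\left[(y_j^-)^\dagger y_j^-+y_j^+(y_j^+)^\dagger\right].
\end{equation}
The Bogoliubov identity $\mu^\dagger\mu-\nu^T\nu^*=1$ gives $\mathcal N=a^\dagger Za$ with $Z=1+2\nu^T\nu^*\ge1$.

A real linear functional $\omega$ on $\CC^m$ defines a Hermitian operator $X=\omega(y)$. The assignment $\omega^2\mapsto2X^+X^-$ extends linearly to all real quadratic forms. It preserves positivity, since a nonnegative form is a sum of squares. Taking real and imaginary parts shows that it sends $\sum_k|\partial_w\ell_k|^2$ to $\mathcal D$ and $|w|^2$ to $\mathcal N$. Condition (D) therefore implies
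\begin{equation}\label{eq:damp}
\mathcal D\ge\kappa\mathcal N\ge\kappa N .
\end{equation}

\subsection{The squeezing stays bounded}

In this step brackets denote vacuum expectations. Let $s=\sum_j\langle y_j^\dagger y_j\rangle$, so that $\Tr Z=m+2s$, and put $S=\sum_jy_j^\dagger y_j-s$. Then $S$ equals $\mathcal N$ plus terms that change $N$ by $\pm2$. By \eqref{eq:coord} we have $\dot y=i[F_2,y]$, and so $\dot s=\langle i[F_2,S]\rangle$.

The commutator $[H^{(2)},S]$ is quadratic in $y,y^\dagger$ with bounded coefficients. It contributes at most $C(1+s)$.

Next take one channel, with $L=L_k^{(1)}$ and $J=-L^+$. We have $L^\dagger J-J^\dagger L=E^\dagger-E$, where $E=(L^-)^\dagger L^+$ creates two quanta. The vector $L^\dagger L\ket0$ differs from $E\ket0$ by a multiple of $\ket0$, and $\langle S\rangle=0$. The channel thus contributes
\begin{equation}
-\re\langle SE\rangle=-\re\langle SL^\dagger L\rangle=-\tfrac14\left\langle\{S,L^\dagger L+LL^\dagger\}\right\rangle,
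\end{equation}
where the last step uses that $[L,L^\dagger]$ is a scalar. Furthermore,
\begin{equation}
\{S,L^\dagger L+LL^\dagger\}=2L^\dagger SL+2LSL^\dagger+[L^\dagger,[L,S]]+[L,[L^\dagger,S]] .
\end{equation}
The double commutators are scalars bounded by $C$, because the $y_j$ obey the canonical commutation relations.

The sum over channels of $\langle L^\dagger SL+LSL^\dagger\rangle$ is the trace of $\mathcal N\mathcal D$ on the subspace $N=1$. By \eqref{eq:damp} it is at least $\kappa\Tr Z^2\ge4\kappa s^2/m$. We obtain
\begin{equation}\label{eq:s}
\dot s\le C(1+s)-2\kappa s^2/m,\qquad\text{and hence}\qquad s\le C/\kappa\quad\text{for }t\le\tau .
\end{equation}
In particular the coordinate equations, whose coefficients are locally Lipschitz, have a solution up to $\tau$.

\subsection{The exponential moment}

Call the annihilators $y_j^-$, $(y_j^+)^\dagger$ and their adjoints \emph{letters}, and call their products \emph{words}. By \eqref{eq:s}, each letter is a combination of the $a_l$ or of the $a_l^\dagger$ with coefficients at most $C\kappa^{-1/2}$. Each annihilating letter $X$ also satisfies $\|Xv\|\le\|\mathcal N^{1/2}v\|$.

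Let $W$ be a word of length $j\ge3$, and bring it to normal order. Each contraction is at most $C/\kappa$. Each nonempty normally ordered word begins with a creator or ends with an annihilator, and we estimate that letter by $\mathcal N^{1/2}$. For $v=Pv$ this gives
\begin{equation}\label{eq:word}
|\ip v{Wv}|\le C\kappa^{-(j-1)/2}(K+1)^{j/2-1}\|\mathcal N^{1/2}v\|\,\|(N+1)^{1/2}v\|+C\kappa^{-j/2}\|v\|^2 .
\end{equation}
The last term comes from complete contractions and is present only for even $j$, that is, for $j\ge4$.

Suppose that $x\ge2$ and
\begin{equation}
g^2:=hx^3(K+1)/\kappa^3\le1 .
\end{equation}
Then $\theta^2:=hx(K+1)/\kappa\le1$ as well. By \eqref{eq:ops}, $\mathcal E(v)$ equals $-(1-x^{-1})\ip v{\mathcal Dv}$ plus at most $C$ expectations of words of lengths $3\le j\le2d$. Their coefficients are at most $Ch^{j/2-1}x^{j/2}$. When multiplied by $h^{j/2-1}x^{j/2}$, the first prefactor in \eqref{eq:word} becomes $Cg\sqrt\kappa\,\theta^{j-3}$, and the second is at most $Cg^2\theta^{j-4}$. Using \eqref{eq:damp} and Young's inequality,
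\begin{align}
\mathcal E(v)&\le-\frac\kappa2\|\mathcal N^{1/2}v\|^2+Cg\sqrt\kappa\,\|\mathcal N^{1/2}v\|\,\|(N+1)^{1/2}v\|+Cg^2\|v\|^2\nonumber\\
&\le\Big\langle v,\Big[-\frac\kappa4N+C_1g^2(N+1)\Big]v\Big\rangle\label{eq:lyap}
\end{align}
with a constant $C_1\ge1$.

Choose $x=(16C_1\zeta)^{-1/3}$, so that $C_1g^2=1/(16t_*)$. Then $g\le1$, and $x\ge2$ holds if $C_0\ge128C_1$. There are two cases.
\begin{itemize}
\item If $t_*=1/\kappa$, the bracket in \eqref{eq:lyap} is at most $-\kappa/8$ for $N\ge1$ and equals $\kappa/16$ for $N=0$. Thus $\mathcal E(v)\le-\frac\kappa8\|v\|^2+\frac{3\kappa}{16}\|u\|^2$, and \eqref{eq:I} gives $I(t)\le3/2$.
\item If $t_*=1+T$, the bracket is at most $(K+1)/[16(1+T)]$. Then \eqref{eq:I} gives $I(t)\le e^{(K+1)/16}$ for $t\le T$.
\end{itemize}
In both cases $I(t)\le2^{K+1}$ for $t\le T$.

\subsection{The defect}

We have $Q\mathcal Du=0$, $QB_ku=0$ and $QA_ku=QV_ku$. Each term of $\xi$ is therefore a word of length $j\ge3$, with $Q$ inserted, acting on $u$ with a coefficient at most $Ch^{j/2-1}$. It acts only on the part of $u$ with $N\ge K+1-j$, which has norm at most $x^{(j-K-1)/2}\|v\|$. On the range of $P$ the word has norm at most $C[(K+1)/\kappa]^{j/2}$. The term is thus bounded by
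\begin{equation}
C(K+1)\,g\,\theta^{j-3}\,x^{-(K+1)/2}\|v\| .
\end{equation}
In the same way $\|QV_ku\|\le C\sqrt h\,x\,(K+1)\kappa^{-1}x^{-(K+1)/2}\|v\|$, and $\sqrt h\,x/\kappa\le g$. Condition \eqref{eq:r} holds with
\begin{equation}
r=C(K+1)\,g\,(2/x)^{(K+1)/2}\le C\,t_*^{-1/2}\,(2^{13}C_1\zeta)^{(K+1)/6},
\end{equation}
where we used $K+1\le2^{K+1}$.

Finally, \eqref{eq:s} gives $h\sum_jPy_j^\dagger y_jP\le C_2h(K+1)/\kappa\le C_2\zeta$ for a constant $C_2$. With $C_0=\max\{2^{13}C_1,C_2\}$, Lemma~\ref{lem:err} applies and gives the theorem. \qed

\section{Proof of Theorem \ref{th:lower}}\label{app:lower}

(a) The state $\rho_t$ is Gaussian and centered. The variance $V$ of $p=(a-a^\dagger)/(\sqrt2\,i)$ obeys $\dot V=-(2+\kappa)V+\kappa/2$ with $V(0)=1/2$. Hence $V(T)\le\kappa/4+e^{-2T}/2\le\kappa/2$. For $b=6\sqrt{K+1}$ we get
\begin{equation}
\Tr[\rho_TD(b)]=e^{-b^2V(T)}\ge e^{-18\kappa(K+1)} .
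\end{equation}
Conjugation by $D(\alpha)$ changes $D(b)$ only by a phase. The operator $a$ preserves the range of $P$ and has norm $\sqrt K$ there. For a unit vector $u=Pu$ we therefore have
\begin{equation}
|\ip u{D(b)u}|=e^{-b^2/2}|\ip{e^{ba}u}{e^{-ba}u}|\le e^{-b^2/2+2b\sqrt K}\le e^{-6(K+1)} .
\end{equation}
The same bound holds for $|\Tr[\rho'D(b)]|$. For $\kappa\le1/6$ it is less than $\frac12e^{-18\kappa(K+1)}$. Since $\|D(b)\|=1$, the claim follows.

(b) In this model the scheme \eqref{eq:choice2} has $F=J_k=0$, so $U_t=1$, $\gamma_t=1$ and $Y=M$. Let $P'$ and $u'$ be the projector and the solution of \eqref{eq:gal} for the cutoff $K+3$. Lemma~\ref{lem:conf} with $q=2$ and Theorem~\ref{th:gauss} show that $u'_T$ approximates $\psi_T$ with error $O(h^{(K+4)/6})$.

The vector $v=h^{-N/6}u'$ obeys a linear equation in a fixed finite dimension. As $h\to0$ its noise coefficients vanish, and its drift matrix tends to $P'(-ia^{\dagger3}-N/2)$. Therefore, in mean square,
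\begin{equation}
v_T\to P'e^{ba^{\dagger3}}\ket0,\qquad b=-\tfrac{2i}3\left(1-e^{-3T/2}\right)\ne0 .
\end{equation}

Suppose that $\delta=o(h^{(K+3)/6})$ along a sequence $h\to0$. Consider the rescaled Bargmann function
\begin{equation}
\Psi_h(w)=\sum_{l\ge0}h^{-l/6}\,\langle l|\psi_T^K\rangle\,\frac{w^l}{\sqrt{l!}} .
\end{equation}
Its Taylor coefficients up to order $K+3$ converge in mean square to those of $e^{bw^3}$. For each $h$ pick a record on which the total squared deviation of these coefficients is at most its mean. Along these records the coefficients converge, and in particular $\Psi_h(0)\to1$.

The Bargmann function of $Uu$ is a polynomial of degree at most $K$ times the exponential of a quadratic \cite{Chabaud}. Indeed $U\ket0$ is Gaussian, and each application of $Ua^\dagger U^\dagger$ raises the degree by at most one. We can thus write
\begin{equation}
\Psi_h(w)=\Psi_h(0)\,e^{c_1w+c_2w^2}\prod_{i=1}^K(1-\omega_iw).
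\end{equation}
For $l\ge3$, the $l$th Taylor coefficient of $\ln\Psi_h$ is $-\pi_l/l$, where $\pi_l=\sum_i\omega_i^l$. So $\pi_3\to-3b\ne0$, while $\pi_4,\dots,\pi_{K+3}\to0$.

For $K=0$ this is already impossible. For $K\ge1$, a Vandermonde determinant in the distinct nonzero $\omega_i$ shows that $\pi_4,\dots,\pi_{K+3}$ vanish together only at $\omega=0$. By homogeneity and compactness of the unit sphere, their largest modulus is at least a positive constant times $\min\{|\omega|^4,|\omega|^{K+3}\}$. Hence $\omega\to0$ and $\pi_3\to0$, a contradiction. \qed

\section{Proof of Lemma \ref{lem:conf}}\label{app:conf}

Here constants may depend on $\beta$ and $|z_0|$, but not on $R$. Truncate \eqref{eq:sse} in the static basis at an arbitrary level, and apply \eqref{eq:E} with $x=2$ to the operators $H$ and $L_k$.

The phase invariant part of $H$ drops out. The rest contributes at most $Ch^{-1}\ip v{(1+hN)^{q-1/2}v}$. Each $L_k$ lowers $N$ by a fixed amount, so its contribution is nonpositive. Since $\sum_ja_j^{\dagger q}a_j^q\ge N^q/C-C$, the $q$-photon loss channels contribute at most $-h^{-1}\ip v{[(hN)^q/C-C]v}$. This term dominates once $hN$ exceeds a constant, so
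\begin{equation}
\mathcal E(v)\le h^{-1}\left(-\|v\|^2+e^{C/h}\|u\|^2\right).
\end{equation}
Initially $\|v\|^2\le e^{|z_0|^2/h}$. The argument for \eqref{eq:I} now gives $\EE\ip{u_t}{2^Nu_t}\le e^{C/h}$, uniformly in time and in the truncation level.

As the level tends to infinity, take a weak limit in the space of square integrable adapted processes. Each component of \eqref{eq:sse} involves finitely many others, and both integrals in it are weakly continuous. The limit therefore has a version that solves \eqref{eq:sse} componentwise, and it obeys the same moment bound.

In \eqref{eq:flux}, $\|\Phi\|$ grows polynomially with $N_1$, while the population of its support decays exponentially. Letting $N_1\to\infty$ gives $\EE\|\psi_\sigma\|^2=1$. The first step of Appendix~\ref{app:err}, applied in the static basis, shows that every solution with this property is the mean square limit of the truncations. The solution is thus unique. Finally $p_R\le2^{-R^2/h}e^{C/h}\le e^{-1/h}$ for a sufficiently large constant $R$. \qed

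\end{document}
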